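\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\E}[1]{E\left[#1\right]}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cl}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\osc}{osc}

\title[Covariance of Zeros and Critical Points]{A Short Proof of the Covariance Asymptotics for Zeros and Critical Points of Gaussian Random Polynomials}
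\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanin found the global size and the local scaling limit of the covariance current between the zeros and the holomorphic critical points of a degree $N$ Hermitian Gaussian random polynomial. We give a short proof of his theorem, for every smooth positive metric and at every point of the Riemann sphere. In place of Szeg\H{o} kernel expansions on a circle bundle, it uses the mean value property and H\"ormander's $\bar\partial$ estimate in the plane. The global error improves from $N^{-2+\epsilon}$ to $N^{-2}$, and the local error from $N^{-1/2+\epsilon}$ to $N^{-1/2}$ or $N^{-1/2}\log N$. One clause of the original statement needs correction: at a generic point the local error cannot be small for every bounded measurable test function. We prove an estimate that does hold for all of them, with an explicit term measuring their oscillation across the diagonal.
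\end{abstract}

\maketitle

\section{Introduction}

\noindent The zeros of a polynomial constrain its critical points, as the Gauss--Lucas theorem shows, so for a random polynomial the two point processes are dependent. Hanin \cite{H} measured this dependence for Hermitian Gaussian polynomials of large degree $N$. His main theorem says that the covariance of the two counting measures is small globally and has an explicit limit at the length scale $N^{-1/2}$. The purpose of this paper is to prove that theorem directly. Beyond basic complex analysis and probability, the only result we quote is H\"ormander's estimate in one variable, stated in Section \ref{S:Hormander}.

\subsection{Definitions and Notation}
We write $x$ for the affine coordinate on $\CP\setminus\{\infty\}$, $dA$ for area measure, and
\[dd^c:=\frac{i}{2\pi}\partial\bar\partial=\frac{1}{4\pi}\,\Delta\;dA.\]
A smooth positive Hermitian metric $h$ on $\mathcal O(1)$ is described by its potential $\phi:=\log\norm{z_0}_h^{-2}$ in the standard frame $z_0$. Smoothness means that $\phi-\log(1+\abs x^2)$ is smooth on $\CP$. Positivity means that $\omega:=dd^c\phi$ extends to a strictly positive form on $\CP$. Put
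\begin{equation}\label{E:IP}
\inprod{s_1}{s_2}:=\int_{\C}s_1\cl{s_2}\,e^{-N\phi}\,\omega ,
\end{equation}
and let $e_0,\dots,e_N$ be an orthonormal basis of the space $\mathcal P_N$ of polynomials of degree at most $N$. The Hermitian Gaussian polynomial of $h$ is $p_N:=\sum_j a_je_j$. Here and below the $a_j$ are independent standard complex Gaussians.

Let $Z_f$ denote the counting measure of the zeros of $f$, with multiplicity. For random $f,g$ set
\[\Cov(Z_f,Z_g):=\E{Z_f\otimes Z_g}-\E{Z_f}\otimes\E{Z_g}.\]
The \emph{covariance current} of zeros and critical points is the signed measure
\[\Cov_N:=\Cov(Z_{p_N},Z_{p_N'}).\]

\begin{definition}
A \emph{normal coordinate} at $\xi\in\CP$ is a holomorphic coordinate $t$ with $t(\xi)=0$ and $\omega=\frac{i}{2\pi}dt\wedge d\bar t$ at $\xi$. The \emph{scaled coordinate} is $u:=N^{1/2}t$. We call $\xi$ \emph{critical} if $\xi\ne\infty$ and $d\phi(\xi)=0$. All other points, including $\infty$, are \emph{regular}.
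\end{definition}

\noindent K\"ahler normal coordinates, which are used in \cite{H}, are a special case.

\subsection{Informal Discussion of Results}
The proof has three ingredients.
\begin{enumerate}
\item The current $\Cov_N$ has a potential, the dilogarithm of a squared correlation coefficient. This potential lies between $0$ and $\pi^2/6$, so the global estimate needs no asymptotics at all.
\item In the scaled coordinate, $p_N=e^{q}f_N$ up to a constant, where $q$ is an explicit quadratic and $f_N$ has covariance $e^{z\bar w}+O(N^{-1/2})$. Only this leading term is needed, and only on bounded sets.
\item The critical points are the zeros of $f_N'+q'f_N$. If $\xi$ is critical, then $q'$ does not depend on $N$. If $\xi\neq\infty$ is regular, then $q'$ has size $N^{1/2}$ and the term $f_N'$ is a small perturbation. The point $\infty$ behaves in the same way.
\end{enumerate}
These settle the theorem at critical points, and at regular points for smooth test functions. Rough test functions at regular points take one more page.

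\subsection{Formal Statement of Results}
Let $\Li_2(s):=\sum_{n\geq1}s^n/n^2$ for $0\le s\le 1$. Given $\xi$ and a normal coordinate $t$ there, define
\begin{equation}\label{E:P}
P_\xi(z,w):=
\begin{cases}
e^{-\frac12\abs{z-w}^2},&\xi\text{ regular},\\[4pt]
\dfrac{\abs{z+\alpha\bar w}}{\sqrt{1+\abs{w+\alpha\bar w}^2}}\;e^{-\frac12\abs{z-w}^2},&\xi\text{ critical},
\end{cases}
\qquad \alpha:=\frac{\partial^2\phi}{\partial\bar t^{\,2}}(\xi).
\end{equation}
The limiting current is
\begin{equation}\label{E:Limit}
\Cov_\xi:=dd^c_z\,dd^c_w\,\Li_2(P_\xi^2)
=\Big(\frac{i}{\pi}\partial_z\bar\partial_z\wedge\frac{i}{\pi}\partial_w\bar\partial_w\Big)G(P_\xi),
\end{equation}
where $G(s)=\text{const}+\frac14\Li_2(s^2)$ is the function used in \cite{H}. We will see that $\Cov_\xi$ is a locally finite measure. For a bounded Borel function $\psi$ on $\C^2$, define the oscillation across the diagonal by the upper integral
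\[\osc_\psi(r):=\int_\C\ \sup_{\abs{w-z}\le r}\abs{\psi(z,w)-\psi(z,z)}\,dA(z).\]

\begin{Thm}[Covariance Current Asymptotics]\label{T:Main}
Let $p_N$ be the Hermitian Gaussian polynomial of a smooth positive metric $h$ on $\mathcal O(1)$.

\noindent{\bf 1. Global Asymptotics.} For all $N\ge1$ and $\psi\in C^4(\CP\times\CP)$,
\begin{equation}\label{E:Global}
\abs{(\Cov_N,\psi)}\le\frac{\pi^2}{6}\int_{\CP\times\CP}\abs{dd^c_z\,dd^c_w\psi}.
\end{equation}
In particular $\big(\frac{1}{N(N-1)}\Cov_N,\psi\big)=O(N^{-2})$.

\noindent{\bf 2. Local Asymptotics.} Fix $\xi\in\CP$, a normal coordinate at $\xi$, and $R\geq 1$. Write $\Cov_N$ in the scaled coordinate. There is a constant $C$ such that the following holds for all large $N$ and all bounded Borel functions $\psi$ vanishing outside $\{\abs z<R,\ \abs w<R\}$. If $\xi$ is critical, then
\begin{equation}\label{E:Critical}
\abs{(\Cov_N-\Cov_\xi,\psi)}\le CN^{-1/2}\norm\psi_\infty .
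\end{equation}
If $\xi$ is regular, then
\begin{equation}\label{E:Regular}
\abs{(\Cov_N-\Cov_\xi,\psi)}\le CN^{-1/2}\left(\norm\psi_\infty+\int_{N^{-1/2}}^1\frac{\osc_\psi(r)}{r^2}\,dr\right).
\end{equation}
\end{Thm}

\begin{remark}
The right side of \eqref{E:Regular} is $O(N^{-1/2})$ for every bounded Borel $\psi$ that vanishes near the diagonal. It is $O(N^{-1/2}\log N)$ whenever $\osc_\psi(r)=O(r)$. This covers Lipschitz functions, and indicators of bounded sets $A\times B$ with $A$ Borel and $\partial B$ piecewise $C^1$. It tends to $0$ for every continuous $\psi$.
\end{remark}

\begin{remark}\label{R:Corrections}
Theorem \ref{T:Main} is Theorem 1 of \cite{H} (we use the arXiv version), with smaller error terms and two corrections.

First, the local formula there is printed with $\frac{i}{2\pi}$ where \eqref{E:Limit} has $\frac i\pi$. This is a misprint: Lemma 6 of \cite{H} has $\frac i\pi$.

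Second, \cite{H} asserts an error $O(N^{-1/2+\epsilon})$ against every bounded measurable function. At critical points this is true, by \eqref{E:Critical}. At regular points it is false, even for functions of bounded support, because $\Cov_\xi$ charges the diagonal and $\Cov_N$ does not. Section \ref{S:Counter} gives the counterexample and shows that continuity of $\psi$ does not suffice for this rate either. So the second term in \eqref{E:Regular} cannot be dropped.
\end{remark}

\subsection{Relation to Earlier Work}
The limit \eqref{E:P} and the distinction between the two kinds of points are due to Hanin. His proof starts from the near and far off-diagonal expansions of the Szeg\H{o} kernel in \cite{SZ2}, which rest on the Boutet de Monvel--Sj\"ostrand parametrix. He then lifts $d/dx$, viewed as a meromorphic connection, to a circle bundle and differentiates the expansions in Heisenberg coordinates. Lemmas \ref{L:Kernel} and \ref{L:Derivative} below replace all of this. Later work treats pairing near a prescribed zero \cite{H2}, critical points of the Chern connection \cite{F1}, and nearest distances for $SU(2)$ polynomials \cite{F2}. We know of no other proof of the theorem.

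The tools we use are not new. The potential for the covariance comes from \cite{BSZ,ST,SZ2}, and its form for zeros and critical points is Lemma 6 of \cite{H}. We reprove it using Frullani's integral, a standard device (see \cite{MS}); another derivation from the Gaussian Laplace transform is in \cite[Lemma 3.1]{ZG}. An $O(1)$ variance bound for zeros without kernel asymptotics goes back to \cite{SZ1}. Lemma \ref{L:Kernel} is a known fact, and our proof is a leading-order version of the methods of peak sections and local reproducing kernels \cite{T,BBS,HKSX}. What we add is the reduction of the theorem to these few steps, and the treatment of the diagonal in Section \ref{S:Regular}.

\subsection{Outline of Paper}
Section \ref{S:Background} recalls the Bargmann--Fock function and H\"ormander's estimate. Section \ref{S:Kernel} finds the scaled covariance of $p_N$, and Section \ref{S:Derivative} that of $p_N'$. Section \ref{S:Relation} derives the potential. Theorem \ref{T:Main} is proved in Section \ref{S:Proof}.

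Throughout, $\delta:=N^{-1/2}$. Constants $C,c>0$ and $O(\cdot)$ may depend on $h$, $\xi$, the coordinate and $R$, but not on $N$ or $\psi$. Except in Section \ref{S:Global}, $N$ is assumed large.

\section{Background}\label{S:Background}

\subsection{Bargmann--Fock}
The random entire function $F(u):=\sum_{j\ge0}a_ju^j/\sqrt{j!}$ has covariance $\E{F(z)\cl{F(w)}}=e^{z\bar w}$. It is the local model for $p_N$.

\subsection{H\"ormander's Estimate}\label{S:Hormander}
We use the following form of the estimate of \cite{Ho}; see \cite[Theorem 1.1]{He}.

\begin{thm}[H\"ormander]
Let $\Phi$ be a real $C^2$ function on $\C$ with $\Phi_{x\bar x}>0$, and let $\beta\in C_c^\infty(\C)$. Then $\partial_{\bar x}v=\beta$ has a solution with
\[\int_\C\abs v^2e^{-\Phi}\,dA\le\int_\C\frac{\abs\beta^2}{\Phi_{x\bar x}}\,e^{-\Phi}\,dA.\]
\end{thm}

Let $\Pi_N$ be the orthogonal projection onto $\mathcal P_N$ for \eqref{E:IP}. The theorem implies that
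\begin{equation}\label{E:Hormander}
\norm{s-\Pi_Ns}^2\le\frac{2}{\pi N}\int_\C\abs{\partial_{\bar x}s}^2e^{-N\phi}\,dA,\qquad s\in C_c^\infty(\C).
\end{equation}
Indeed, $\omega=\pi^{-1}\rho\,dA$, where $\rho=\phi_{x\bar x}$ is $(1+\abs x^2)^{-2}$ times a smooth positive function on $\CP$. Hence $\abs{(\log\rho)_{x\bar x}}\le C\rho$, and $\Phi:=N\phi-\log\rho$ satisfies $\Phi_{x\bar x}\ge N\rho/2$. Taking $\beta=\partial_{\bar x}s$, we get $v$ with $\norm v^2$ at most the right side of \eqref{E:Hormander}. The function $s-v$ is entire and square integrable against $e^{-\Phi}\asymp(1+\abs x^2)^{-N-2}$. It therefore lies in $\mathcal P_N$, which gives \eqref{E:Hormander}.

\section{The Scaled Szeg\H{o} Kernel}\label{S:Kernel}

\noindent Let $\xi\ne\infty$. In the normal coordinate, Taylor's formula reads
\[\phi=\phi(\xi)+2\Re\big(bt+\tfrac12\bar\alpha t^2\big)+\abs t^2+O(\abs t^3),\qquad b:=\frac{\partial\phi}{\partial t}(\xi).\]
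Put $t=\delta u$. We absorb the harmonic part of $N\phi$ by setting, for any function $s$,
\[q(u):=\tfrac N2\phi(\xi)+\delta^{-1}bu+\tfrac12\bar\alpha u^2,\qquad \tilde s(u):=\delta\,e^{-q(u)}\,s\big(x(\delta u)\big).\]
Then $N\phi-2\Re q=\abs u^2+O(\delta\abs u^3)$, and $\phi_{t\bar t}=1+O(\delta\abs u)$. So on the disc $\abs u\le2N^{1/6}$, where $\delta\abs u^3\le8$, we have $\abs s^2e^{-N\phi}\omega=\abs{\tilde s}^2\,W\,dA(u)$ with
\begin{equation}\label{E:Weight}
W\asymp e^{2\Re q-N\phi}\asymp e^{-\abs u^2},\qquad \abs{W-\pi^{-1}e^{-\abs u^2}}\le C\delta\,(1+\abs u^3)\,e^{-\abs u^2}.
\end{equation}
Let $f_N:=\tilde p_N$. It has the same zeros as $p_N$ in the scaled coordinate.

\begin{Lem}\label{L:Kernel}
For each $R$, we have $\E{f_N(z)\cl{f_N(w)}}=e^{z\bar w}+O(\delta)$ uniformly for $\abs z,\abs w\le R$.
\end{Lem}

\begin{proof}
Fix $\abs w\le R$ and let $k:=\sum_j\cl{\tilde e_j(w)}\,e_j\in\mathcal P_N$. Then
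\[\E{f_N(z)\cl{f_N(w)}}=\tilde k(z),\qquad \inprod pk=\tilde p(w)\quad\text{for all }p\in\mathcal P_N.\]
We compare $k$ with a cutoff of $e^{u\bar w}$. Take a smooth radial cutoff $\theta$, supported in $\abs v\le N^{1/6}$ and constant on $\abs v\le\frac12N^{1/6}$, with $\theta$ and $\nabla\theta$ bounded uniformly in $N$. Normalize it by $\pi^{-1}\int\theta e^{-\abs v^2}dA=1$, so that $\theta(0)=1+O(\delta)$. Define $s\in C_c^\infty(\C)$ by
\[\tilde s(u)=\theta(u-w)\,e^{u\bar w},\]
and $s=0$ outside the chart.

First, $s$ nearly reproduces values at $w$. For $p\in\mathcal P_N$, the substitution $u=w+v$ and the mean value property give
\[\frac1\pi\int\tilde p\;\cl{\tilde s}\;e^{-\abs u^2}dA=\frac1\pi\int\tilde p(w+v)\,e^{-v\bar w}\,\theta(v)\,e^{-\abs v^2}dA(v)=\tilde p(w).\]
By \eqref{E:Weight} and Cauchy--Schwarz,
\[\abs{\inprod ps-\inprod pk}\le C\delta\norm p\Big(\int_\C(1+\abs u^3)^2\abs{e^{u\bar w}}^2e^{-\abs u^2}dA\Big)^{1/2}\le C\delta\norm p .\]
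Thus $\norm{\Pi_Ns-k}\le C\delta$.

Second, $s$ is nearly a polynomial. The integral in \eqref{E:Hormander} is conformally invariant, so
\[\norm{s-\Pi_Ns}^2\le C\int\abs{\partial_{\bar u}\tilde s}^2e^{-\abs u^2}dA\le C\int_{\abs{u-w}\ge\frac12N^{1/6}}e^{-\abs{u-w}^2}dA\le C\delta^2 .\]

Hence $\norm{k-s}\le C\delta$. On $\abs u\le R+1$ we have $W\ge c$, and $\tilde k-\tilde s=\tilde k-\theta(0)e^{u\bar w}$ is holomorphic. The mean value property on unit discs now gives $\tilde k(z)=e^{z\bar w}+O(\delta)$ for $\abs z\le R$.
\end{proof}

For $\xi=\infty$, put $y=1/x$ and $p^*(y):=y^Np(1/y)$. The map $p\mapsto p^*$ carries \eqref{E:IP} to the inner product defined by the potential $\phi^*(y):=\phi(1/y)+\log\abs y^2$, which satisfies the same hypotheses as $\phi$. We define $q$ and $f_N$ from $\phi^*$ and $p_N^*$ at the point $y=0$. Lemma \ref{L:Kernel} then holds at $\infty$ as well.

\section{The Holomorphic Derivative in Scaled Coordinates}\label{S:Derivative}

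\begin{Lem}\label{L:Derivative}
For each $R$, the critical points of $p_N$ in $\abs u\le R$ are the zeros of
\[g_N=\begin{cases}f_N'+\bar\alpha u f_N,&\xi\text{ critical},\\ f_N+\epsilon_Nf_N',&\xi\text{ regular},\end{cases}\]
where $\epsilon_N$ is a deterministic holomorphic function with $\abs{\epsilon_N}\le C\delta$.
\end{Lem}

\begin{proof}
If $\xi\ne\infty$, then $p_N=\delta^{-1}e^qf_N$. So $p_N'$ is a nonvanishing multiple of $f_N'+q'f_N$, where $q'=\delta^{-1}b+\bar\alpha u$. If $b=0$ we are done. If $b\neq0$, take $\epsilon_N=1/q'$.

If $\xi=\infty$, then $p_N^*=\delta^{-1}e^qf_N$, and
\begin{equation}\label{E:Infinity}
y^{N-1}p_N'(1/y)=Np_N^*-y\frac{dp_N^*}{dy}=\delta^{-1}e^q\big[(N-mq')f_N-mf_N'\big],\qquad m:=y\,\frac{du}{dy}.
\end{equation}
Here $m=u+O(\delta)$ and $q'=O(N^{1/2})$. Take $\epsilon_N=-m/(N-mq')$.
\end{proof}

The model for $g_N$ is $g_\infty:=F'+\bar\alpha uF$ at a critical point and $g_\infty:=F$ at a regular point. For two Gaussian functions $f,g$, denote their squared correlation by
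\[S_{f,g}(z,w):=\frac{\big|\E{f(z)\cl{g(w)}}\big|^2}{\E{\abs{f(z)}^2}\,\E{\abs{g(w)}^2}}\in[0,1].\]
We abbreviate $S_N:=S_{f_N,g_N}$ and $S:=S_{F,g_\infty}$. At a critical point, differentiating $e^{z\bar w}$ gives
\[\E{F(z)\cl{g_\infty(w)}}=(z+\alpha\bar w)e^{z\bar w},\qquad\E{\abs{g_\infty(w)}^2}=\big(1+\abs{w+\alpha\bar w}^2\big)e^{\abs w^2}.\]
So $S=P_\xi^2$ at both kinds of points.

\begin{corollary}\label{C:Correlation}
On bounded sets, the functions $\log\E{\abs{f_N}^2}$, $\log\E{\abs{g_N}^2}$ and $S_N$ differ by $O(\delta)$ in $C^4$ from $\log\E{\abs{F}^2}$, $\log\E{\abs{g_\infty}^2}$ and $S$. If $\xi$ is regular, then also
\begin{equation}\label{E:Diagonal}
0\le1-S_N(z,z)\le C\delta^2.
\end{equation}
\end{corollary}

\begin{proof}
The error in Lemma \ref{L:Kernel} is holomorphic in $(z,\bar w)$, and $\epsilon_N$ is holomorphic. By Cauchy's estimates, each of their derivatives is $O(\delta)$ on bounded sets. The first claim follows, since $F$ and $g_\infty$ have variance at least $1$.

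For the second, $1-S_N(z,z)$ is the squared sine of the angle between the random variables $g_N(z)$ and $f_N(z)$ in $L^2$. It is therefore at most $\E{\abs{g_N(z)-f_N(z)}^2}/\E{\abs{g_N(z)}^2}=O(\delta^2)$.
\end{proof}

\section{Relation of Correlations to Zeros and Critical Points}\label{S:Relation}

\begin{Lem}\label{L:Potential}
Let $f=\sum_ja_j\varphi_j$ and $g=\sum_ja_j\gamma_j$ be Gaussian holomorphic functions, each defined on a disc. Assume that $\sum\abs{\varphi_j}^2$ and $\sum\abs{\gamma_j}^2$ converge locally uniformly and vanish nowhere. Then $\E{Z_f\otimes Z_g}$ is locally finite, and
\[\E{Z_f}=dd^c\log\E{\abs f^2},\qquad \Cov(Z_f,Z_g)=dd^c_z\,dd^c_w\,\Li_2(S_{f,g}).\]
\end{Lem}

\begin{proof}
Write $f(z)=\E{\abs{f(z)}^2}^{1/2}X$ and $g(w)=\E{\abs{g(w)}^2}^{1/2}Y$. Then $X,Y$ are standard complex Gaussians with $\abs{\E{X\bar Y}}^2=\kappa:=S_{f,g}(z,w)$. In particular $\log\abs{f(z)}^2$ and $\log\abs{g(w)}^2$ have locally bounded second moments. We may therefore apply Fubini's theorem to the identity $Z_f=dd^c\log\abs f^2$, and to
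\[(Z_f\otimes Z_g,\psi)=\iint\log\abs{f(z)}^2\,\log\abs{g(w)}^2\;dd^c_z\,dd^c_w\psi,\qquad\psi\in C^4_c .\]
This gives local finiteness and the formula for $\E{Z_f}$. It also reduces the last claim to
\[\Cov\big(\log\abs X^2,\log\abs Y^2\big)=\Li_2(\kappa).\]

We use Frullani's integral and the Gaussian Laplace transform,
\[\log\abs X^2=\int_0^\infty\big(e^{-\lambda}-e^{-\lambda\abs X^2}\big)\frac{d\lambda}\lambda,\qquad \E{e^{-\lambda\abs X^2-\mu\abs Y^2}}=\frac1{(1+\lambda)(1+\mu)-\kappa\lambda\mu}.\]
The first integrand has constant sign in $\lambda$, so Fubini's theorem applies again. With $\sigma=\frac\lambda{1+\lambda}$ and $\tau=\frac\mu{1+\mu}$, the covariance equals
\[\int_0^\infty\!\!\int_0^\infty\Big(\frac1{1-\kappa\sigma\tau}-1\Big)\frac{d\lambda}{\lambda(1+\lambda)}\,\frac{d\mu}{\mu(1+\mu)}=\int_0^1\!\!\int_0^1\frac{\kappa\,d\sigma\,d\tau}{1-\kappa\sigma\tau}=\Li_2(\kappa).\qedhere\]
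\end{proof}

\section{Joint Density of Zeros and Critical Points: Proof of Theorem \ref{T:Main}}\label{S:Proof}

\subsection{Global Asymptotics}\label{S:Global}
The variances of $p_N$ and $p_N'$ are positive on $\C$, because $1,x\in\mathcal P_N$. Near $\infty$ we use instead $y^Np_N(1/y)$ and $y^{N-1}p_N'(1/y)$. At $y=0$ these are nonzero multiples of the leading coefficient of $p_N$, so their variances are positive too. The squared correlation is unchanged by these factors, and so $S_{p_N,p_N'}$ extends to $\CP\times\CP$. By Lemma \ref{L:Potential} and a partition of unity,
\[(\Cov_N,\psi)=\int_{\CP\times\CP}\Li_2(S_{p_N,p_N'})\;dd^c_z\,dd^c_w\psi .\]
Since $0\le\Li_2\le\pi^2/6$, this proves \eqref{E:Global}.

\subsection{Local Asymptotics at a Critical Point}
For any $\xi$, Lemmas \ref{L:Derivative} and \ref{L:Potential} show that $\Cov_\xi=\Cov(Z_F,Z_{g_\infty})$, which is a locally finite measure, and that
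\[T_N:=\Cov_N-\Cov_\xi=dd^c_z\,dd^c_w\,B_N,\qquad B_N:=\Li_2(S_N)-\Li_2(S).\]
Since $\Li_2$ is smooth on $[0,1)$, Corollary \ref{C:Correlation} gives
\begin{equation}\label{E:Away}
B_N=O(\delta)\ \text{ in $C^4$ on every compact set on which }S<1.
\end{equation}

Now let $\xi$ be critical, and put $\zeta=w+\alpha\bar w$ and $v=z-w$. For $v\neq0$, Cauchy--Schwarz gives
\[S=\frac{\abs{\zeta+v}^2}{1+\abs\zeta^2}\,e^{-\abs v^2}\le(1+\abs v^2)\,e^{-\abs v^2}<1.\]
For $v=0$ we have $S=\abs\zeta^2/(1+\abs\zeta^2)<1$. So \eqref{E:Away} holds on every compact set, and $T_N$ has density $O(\delta)$ there. This proves \eqref{E:Critical}.

\subsection{Local Asymptotics at a Regular Point}\label{S:Regular}
Now $S=e^{-r^2}$, where $r:=\abs{z-w}$. Comparing power series gives, for $0\le s<1$ and $m\geq 1$,
\begin{equation}\label{E:Li}
0\le\Li_2'(s)\le1+\log\frac1{1-s}\le\frac{1}{1-s},\qquad 0\le\Li_2^{(m+1)}(s)\le\frac{(m-1)!}{(1-s)^m}.
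\end{equation}
The first bound and $S_N-S=O(\delta)$ give $B_N=O(\delta\log N)$ on bounded sets. Hence $(T_N,\psi)=O(N^{-1/2}\log N)$ for each $\psi\in C_c^4$, and for such test functions the proof is complete.

For general $\psi$ we need two more estimates. We work in $Q:=\{\abs z,\abs w\le R+2\}$. The first estimate makes \eqref{E:Away} quantitative near the diagonal.

\begin{Lem}\label{L:Density}
There is a constant $M\geq1$ such that, on the part of $Q$ where $r>M\delta$, the measure $T_N$ has density $O(\delta r^{-3})$.
\end{Lem}

\begin{proof}
Put $\eta:=S_N-S$ and $S^\tau:=S+\tau\eta$ for $0\le\tau\le1$, so that
\[B_N=\int_0^1\Li_2'(S^\tau)\,\eta\;d\tau .\]
By Corollary \ref{C:Correlation}, $\eta$ is $O(\delta)$ in $C^4$ and $O(\delta^2)$ on the diagonal. Thus $\abs\eta\le C\delta r$ when $r\ge\delta$. Also $1-S\ge cr^2$ and $\abs{\nabla S}\le Cr$ on $Q$. So if $M$ is large and $r>M\delta$, then
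\[1-S^\tau\ge\tfrac c2r^2,\qquad\abs{\nabla^jS^\tau}\le Cr^{2-j}\quad(1\le j\le4),\qquad\abs{\nabla^j\eta}\le C\delta r^{1-j}\quad(0\le j\le4).\]
For $j\ge1$, a $j$th derivative of $\Li_2'(S^\tau)$ is a sum of terms
\[\Li_2^{(m+1)}(S^\tau)\,\nabla^{j_1}S^\tau\cdots\nabla^{j_m}S^\tau,\qquad j_1+\dots+j_m=j,\quad j_i\geq1 .\]
By \eqref{E:Li}, each is $O(r^{-2m}\cdot r^{2m-j})=O(r^{-j})$. In Leibniz's formula for $\nabla^4B_N$ it is multiplied by $\nabla^{4-j}\eta=O(\delta r^{j-3})$. The remaining term is $\Li_2'(S^\tau)\nabla^4\eta=O(\delta r^{-2})$. Hence $\abs{\nabla^4B_N}\le C\delta r^{-3}$.
\end{proof}

The second estimate controls the mass near the diagonal using only values of $B_N$ far from it, as in the argument principle. Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $\abs w\le R+1$ and is supported in $\abs w<R+2$.

\begin{Lem}\label{L:Marginal}
For every bounded Borel function $\varphi$ vanishing outside $\abs z<R$,
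\[\abs{(T_N,\varphi(z)\chi(w))}\le C\delta\norm\varphi_{L^1},\qquad\big(\abs{T_N},\abs{\varphi(z)}\chi(w)\big)\le C\norm\varphi_{L^1}.\]
\end{Lem}

\begin{proof}
If $\abs z<R$ and $w\in\operatorname{supp}\Delta\chi$, then $r\ge1$, and \eqref{E:Away} applies. For smooth $\varphi$ compactly supported in $\abs z<R$, integration by parts in $z$ gives
\[(T_N,\varphi(z)\chi(w))=\frac1{16\pi^2}\iint\varphi(z)\,\Delta\chi(w)\,\Delta_zB_N\;dA(z)\,dA(w).\]
Both sides are finite measures applied to $\varphi$, so the identity extends to bounded Borel $\varphi$. This gives the first bound.

The same identity with $\Li_2(S_N)$ in place of $B_N$ gives $\abs{(\Cov_N,\abs{\varphi(z)}\chi(w))}\le C\norm\varphi_{L^1}$. Since $\Cov_N$ is a difference of positive measures,
\[\abs{\Cov_N}\le\Cov_N+2\,\E{Z_{f_N}}\otimes\E{Z_{g_N}}.\]
The last term has bounded density on $Q$, by Lemma \ref{L:Potential} and Corollary \ref{C:Correlation}. So the second bound holds for $\abs{\Cov_N}$. It holds for $\abs{\Cov_\xi}$ by the same argument, and hence for $\abs{T_N}$.
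\end{proof}

\begin{proof}[Proof of \eqref{E:Regular}]
Write
\[\psi(z,w)=\psi(z,z)\chi(w)+\big(\psi(z,w)-\psi(z,z)\big)\chi(w).\]
The first term contributes $O(\delta\norm\psi_\infty)$, by the first bound of Lemma \ref{L:Marginal}. We split the second term at $r=M\delta$.

Where $r\le M\delta$, apply the second bound of Lemma \ref{L:Marginal} to Borel majorants $\varphi(z)$ of $\sup_{\abs{w-z}\le M\delta}\abs{\psi(z,w)-\psi(z,z)}$. Since $\osc_\psi$ is nondecreasing, this part is at most
\[C\osc_\psi(M\delta)\le2CM\delta\int_{M\delta}^{2M\delta}\frac{\osc_\psi(r)}{r^2}\,dr .\]
Where $r>M\delta$, Lemma \ref{L:Density} and polar coordinates about $z$ give the bound
\[C\delta\int_{M\delta}^{2R+2}\frac{\osc_\psi(r)}{r^2}\,dr .\]
Finally $\osc_\psi\le2\pi R^2\norm\psi_\infty$, so the range $r\ge1$ contributes $O(\delta\norm\psi_\infty)$. This proves \eqref{E:Regular} and completes the proof of Theorem \ref{T:Main}.
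\end{proof}

\subsection{Necessity of the Oscillation Term}\label{S:Counter}
We justify the last part of Remark \ref{R:Corrections}. Let $\xi$ be regular and let $\Lambda:=\{(z,z):\abs z<1\}$. By Lemma \ref{L:Potential}, the products of expected measures in $\Cov_N$ and $\Cov_\xi$ are absolutely continuous, so they give $\Lambda$ no mass. Almost surely $p_N$ has only simple zeros, so no zero is a critical point. Hence $\Cov_N(\Lambda)=0$ for all $N$. On the other hand, $\E{Z_F}=dA/\pi$, so
\[\Cov_\xi(\Lambda)=\E{(Z_F\otimes Z_F)(\Lambda)}\ge\E{Z_F(\{\abs z<1\})}=1 .\]
Thus the error against the indicator of $\Lambda$ does not tend to $0$.

It follows that $T_N$ has total variation at least $1$ on the open unit bidisc. By the Banach--Steinhaus theorem, there is then a continuous $\psi$, vanishing outside that bidisc, for which $N^{1/4}(T_N,\psi)$ is unbounded.

\end{document}
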